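# The Kerdock unitary 2-design, one generator at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Can, Rengaswamy, Calderbank and Pfister showed that a group of symmetries of the Kerdock code of length $N=2^m$ is a unitary 2-design with $N^5-N^3$ elements. We prove the design property in three short steps, one for each kind of generator, without Pauli operators, symplectic matrices or representation theory. The structure of the group follows from the same functional equation that drives this proof. Transitivity on Pauli operators, on which the earlier proofs rest, becomes a corollary.

## 1. The theorem and its history

### Definitions

Let $m\ge1$, $N=2^m$, $K=\mathbb F_N$ and $\chi(x)=(-1)^{\operatorname{Tr}x}$. Recall that squaring is an automorphism of $K$, that $\chi(x^2)=\chi(x)$, and that $\chi(zs)=\chi(zt)$ for all $z$ forces $s=t$.

Choose a basis and write elements of $K$ as $0/1$ row vectors. Let $P_z$ be the symmetric $0/1$ matrix of the bilinear form $\operatorname{Tr}(zxy)$. The *Kerdock code* consists of the words
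$$x\mapsto xP_zx^T+2\operatorname{Tr}(bx)+\kappa \pmod 4\qquad(z,b\in K,\ \kappa\in\mathbb Z_4).$$
Exponentiating those with $\kappa=0$ gives the functions
$$f_{z,b}(x)=i^{\,xP_zx^T}\chi(bx),$$
which we call *chirps of slope $z$*. Since $P_z$ is symmetric, $xP_zx^T\bmod4$ depends only on $x \bmod 2$. Expanding $(x+y)P_z(x+y)^T$ therefore shows that a chirp of slope $z$ satisfies
$$f(0)=1,\qquad f(x)f(y)=f(x+y)\,\chi(zxy).\tag{1}$$

We work in $\mathbb C^K$, with standard basis $(e_x)$. The *Kerdock group* $G$ is generated by the unit scalars and three kinds of unitary operators:

- multiplication by a chirp, $D_fg=fg$;
- affine permutations, $(A_{a,b}\,g)(x)=g(ax+b)$ with $a\ne0$;
- the Fourier transform, $(Fg)(y)=N^{-1/2}\sum_x\chi(xy)g(x)$.

The enlarged group $G^*$ has the further generator $(\Phi g)(x)=g(x^2)$.

The *Pauli group* $\mathcal P\le G$ consists of the operators $\lambda D_{f_{0,b}}A_{1,a}$ with $|\lambda|=1$. The *Clifford group* is its normalizer in the unitary group. For $z\in K$, let $B_z$ be the set of lines spanned by the chirps of slope $z$. Let $B_\infty$ be the set of coordinate axes.

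A random unitary $U$ is a *unitary $t$-design* if, for every $X$, the twirl $\mathbb E\,U^{\otimes t}X(U^\dagger)^{\otimes t}$ equals the corresponding Haar average. A group that is finite modulo scalars is given the uniform distribution.

**Theorem 1** (the main result of [1]).

**(a)** Every group of unitaries that contains $G$ and is finite modulo scalars is a unitary 2-design.

**(b)** The $B_z$, $z\in K\cup\{\infty\}$, are $N+1$ mutually unbiased bases. The group $\Gamma$ of all unitaries that permute them lies in the Clifford group and contains $G^*$. Moreover,
$$G/\mathcal P\cong \mathrm{PSL}(2,N),\qquad G^*/\mathcal P\cong \mathrm{P\Gamma L}(2,N).$$

**(c)** Under conjugation, $G$ is transitive on the non-identity Pauli operators, taken modulo scalars.

In particular, $G$, $G^*$ and $\Gamma$ are unitary 2-designs. Modulo scalars, $|G|=N^5-N^3$ and $|G^*|=m(N^5-N^3)$.

In the notation of [1], the groups $G$ and $G^*$ are the preimages of $\mathfrak P_{\mathrm K,m}$ and $\mathfrak P^*_{\mathrm K,m}$ in the Clifford group. The generators $T_{P_z}$, $L_{A_a^{-1}}$, $\Omega L_{W^{-1}}$ and $L_{R^{-1}}$ used there are the symplectic matrices of $D_{f_{z,0}}$, $A_{a,0}$, $F$ and $\Phi$. This dictionary plays no part in our proofs.

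### Previous proofs

The design is due to Chau [2]. Cleve, Leung, Liu and Wang [3] gave near-linear circuits for it, and [1] connected it with Kerdock codes. The symmetries of the bases were also known earlier; see [4, 5].

The simplest proofs of the design property that I know are those of Gross, Audenaert and Eisert [6] and of Zhu [7]. Like [1, 3] and the recent [8, Lemma S18], they have four stages:

1. Represent Clifford operators by their symplectic action on Pauli operators.
2. Realize $\mathrm{SL}(2,N)$ by Clifford operators in this representation.
3. Show that $\mathrm{SL}(2,N)$ is transitive on nonzero vectors.
4. Show that transitivity on Pauli operators implies the design property.

The last stage goes back to DiVincenzo, Leung and Terhal [9]. It is proved by a Pauli expansion or by a character (frame potential) computation.

### What is new

The proof of (a) in Section 2 needs none of these four stages. It reads off the entries of an invariant matrix in the standard basis, using three facts:

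- two field elements are determined, up to order, by their sum and product;
- the affine maps of a field are 2-transitive;
- $Fe_0$ is a constant vector.

We never compute how a generator conjugates a Pauli operator, and we do not need to know which group the generators generate. Section 3 proves (b), also without symplectic matrices, and deduces (c) from the argument for (a).

For completeness, Section 4 proves the two companion theorems of [1], with no claim of new ideas. Section 5 extends our argument to every complete set of mutually unbiased bases in prime-power dimension, with no symmetry assumption.

The ingredients have precedents. Nebe, Rains and Sloane [10] impose diagonal, then affine, then Hadamard invariance in their work on polynomial invariants of the full Clifford group. The tensor square of a full monomial group is known to have three constituents; see Kaposi et al. [11]. Step 1 below is a Sidon property, of the kind related to diagonal designs by Iosue et al. [12]. Identity (3) is Weil's formula for characters of second degree [13]. To my knowledge, the resulting proof of Theorem 1 is new.

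## 2. The design property

We use one standard observation.

> **(∗)** If the twirl $T$ of $X$ is a linear combination of permutations of the tensor factors, then $T$ is the Haar twirl of $X$.

Indeed, $T$ then commutes with every $U^{\otimes t}$, so it equals its own Haar twirl. By invariance of Haar measure, that is the Haar twirl of $X$.

A twirl over a group commutes with $U^{\otimes t}$ for all $U$ in the group. So Theorem 1(a) follows from the next proposition, in which $S$ is the swap on $\mathbb C^K\otimes\mathbb C^K$.

**Proposition 2.** If $T$ commutes with $U\otimes U$ for all $U\in G$, then $T=\alpha I+\beta S$ for some scalars $\alpha,\beta$.

*Proof.* Write $T(x,y;u,v)$ for the entries of $T$ in the basis $e_x\otimes e_y$.

**Step 1: chirps.** Suppose $T(x,y;u,v)\neq0$. Since $T$ commutes with the diagonal matrix $D_f\otimes D_f$, we have $f(x)f(y)=f(u)f(v)$ for every chirp $f$. By (1),
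$$f(x+y)\chi(zxy)=f(u+v)\chi(zuv).$$
The chirps of slope $0$ give $x+y=u+v$. Cancelling $f$ and varying $z$ then gives $xy=uv$. So $x,y$ and $u,v$ are the roots of the same quadratic, and $(u,v)$ is $(x,y)$ or $(y,x)$.

**Step 2: affine maps.** An entry of $T$ is unchanged when one affine permutation is applied to all four indices. These permutations are 2-transitive, so the remaining entries
$$T(x,y;x,y),\qquad T(x,y;y,x),\qquad T(x,x;x,x)\qquad(x\ne y)$$
are three constants. Call them $\alpha$, $\beta$ and $\alpha+\beta+\gamma$. Then
$$T=\alpha I+\beta S+\gamma\Delta,$$
where $\Delta$ is the orthogonal projection onto the span of the vectors $e_x\otimes e_x$.

**Step 3: the Fourier transform.** The projection $\Delta$ fixes $e_0\otimes e_0$ but not $Fe_0\otimes Fe_0=N^{-1}\sum_{x,y}e_x\otimes e_y$. So $\Delta$ does not commute with $F\otimes F$. Since $T$, $I$ and $S$ do, $\gamma=0$. ∎

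## 3. The structure of the group

### Proof of Theorem 1(b)

Putting $y=x$ in (1) gives
$$f(x)^2=\chi(zx^2).\tag{2}$$
So a solution of (1) has modulus $1$ and determines $z$. Two solutions with the same $z$ differ by an additive character $\chi(bx)$. Hence the solutions of (1) are exactly the chirps. Slopes add when chirps are multiplied, and are unchanged by complex conjugation.

**The bases.** Each $B_z$ is an orthogonal basis, by orthogonality of characters. For $z\in K$ it is unbiased to $B_\infty$, because chirps have modulus $1$.

Let $f$ have slope $z\neq0$, and put $\sigma=N^{-1/2}\sum_xf(x)$. Summing $f(x)f(y)\chi(zxy)=f(x+y)$ over $x$ gives $f(y)\,(Ff)(zy)=\sigma$. That is,
$$(Ff)(y)=\sigma\,\overline{f(y/z)}.\tag{3}$$
Since $F$ is unitary, $|\sigma|=1$. The inner product of two chirps of different slopes is the sum of the values of a chirp of nonzero slope, so it has modulus $\sqrt N$. Thus the bases are mutually unbiased.

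**The action of the generators.** By (1) and (3), each generator carries $B_z$ to $B_{z'}$, as follows.

| Generator | Image of a chirp $f$ of slope $z$ | $z'$ |
|---|---|---|
| $D_g$, with $g$ of slope $c$ | $g(x)f(x)$ | $z+c$ |
| $A_{a,b}$ | $f(b)\,f(ax)\chi(zabx)$ | $a^2z$ |
| $F$ (for $z\ne0$) | $\sigma\overline{f(x/z)}$ | $1/z$ |
| $\Phi$ | $f(x^2)$ | $\sqrt z$ |

The operator $F$ exchanges $B_0$ and $B_\infty$, and the other generators fix $B_\infty$. Hence $G^*\le\Gamma$.

Every element of $K$ is a square. So the first three rows generate all fractional linear maps, and these form the group $\mathrm{PGL}(2,N)=\mathrm{PSL}(2,N)$ of order $N^3-N$. With the fourth row they generate $\mathrm{P\Gamma L}(2,N)$, which is $m$ times larger.

**The kernel.** By the table, $\mathcal P$ fixes every $B_z$. Conversely, let a unitary $U$ fix every $B_z$. Since it fixes $B_\infty$, it has the form
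$$(Ug)(x)=d(x)\,g(\pi(x))$$
for a permutation $\pi$ of $K$. Multiplying $U$ on the left by a translation, we may assume $\pi(0)=0$. The function $d=U\mathbf 1$ spans a line of $B_0$. Multiplying on the left by a diagonal element of $\mathcal P$, we may therefore also assume $d=\mathbf 1$.

Now let $f$ be a chirp of slope $z$. Then $f\circ\pi$ spans a line of $B_z$ and takes the value $1$ at $0$, so it too is a chirp of slope $z$. Applying (2) to both gives
$$\chi(z\,\pi(x)^2)=f(\pi(x))^2=\chi(zx^2).$$
This holds for all $z$, so $\pi(x)=x$ and $U=I$.

Thus $\mathcal P$ is the kernel of the action of $\Gamma$ on the bases. This gives both isomorphisms. A kernel is normal, so $\Gamma$ lies in the Clifford group. Finally, $\mathcal P$ has $N^2$ elements modulo scalars, so $\Gamma$ is finite modulo scalars and $G$, $G^*$ have the stated orders. ∎

### Proof of Theorem 1(c)

Let $\mathcal Q=\{I,X,Y,Z\}^{\otimes m}$ be the usual Hermitian representatives of $\mathcal P$ modulo scalars. They form a basis of the $N\times N$ matrices. Tensoring the one-qubit formula for the swap gives
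$$\sum_{P\in\mathcal Q}P\otimes P=NS.\tag{4}$$
By (b), $G$ permutes $\mathcal Q\setminus\{I\}$ up to sign. For an orbit $O$, the sum $\sum_{P\in O}P\otimes P$ commutes with $U\otimes U$ for all $U\in G$. By Proposition 2 it equals $\alpha I+\beta S$. By (4), all $P\otimes P$ with $P\neq I$ have the same coefficient in this operator. Hence $O=\mathcal Q\setminus\{I\}$. ∎

This completes the proof of Theorem 1.

**Sampling.** Put $V_\infty=I$ and $V_z=D_{f_{z,0}}F$, so that $V_z$ carries $B_\infty$ to $B_z$. Modulo scalars, the stabilizer of $B_\infty$ in $G$ has order $N^3(N-1)$, so it consists exactly of the operators $D_fA_{a,b}$. Each element of $G$ is therefore, up to a scalar, uniquely of the form
$$V_z\,D_f\,A_{a,b}.\tag{5}$$
Choosing the three factors independently and uniformly samples the design.

## 4. The companion theorems of [1]

### The weight distribution

This is the classical exponential-sum argument (cf. [14]). The sum it needs was evaluated in (3).

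**Proposition 3.** Let $m$ be odd. The Gray image of the Kerdock code has one word of each weight $0$ and $2N$, has $4N-2$ words of weight $N$, and has $2N(N-1)$ words of each weight $N\pm2^{(m-1)/2}$.

*Proof.* The Gray image of $j\in\mathbb Z_4$ has weight $1-\operatorname{Re}i^j$. So the word with exponential $i^\kappa f$ has weight $N-\operatorname{Re}(i^\kappa s)$, where $s=\sum_xf(x)$.

For $f=\mathbf 1$, the four weights are $0,N,2N,N$. The other $N-1$ chirps of slope $0$ have $s=0$.

For each of the remaining $N(N-1)$ chirps, $s$ is a Gaussian integer of norm $2^m$, hence a unit times $(1+i)^m$. As $\kappa$ varies, $i^\kappa s$ runs through the four numbers $2^{(m-1)/2}(\pm1\pm i)$. ∎

### The transitivity criterion

The paper [1] also states a general criterion, which it derives from [3, 15]; see also [7, Lemma 2]. We did not need it above. The following direct proof uses the standard Pauli expansion (cf. [9, 15, 16]).

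**Proposition 4.** Let $H$ be a subgroup of the Clifford group that contains the Pauli operators and is transitive on $\mathcal Q\setminus\{I\}$, signs being ignored. Then $H$ is a unitary 2-design.

Suppose also that, among ordered pairs of distinct elements of $\mathcal Q\setminus\{I\}$, the commuting pairs form at most one orbit and the anticommuting pairs form one orbit. Then $H$ is a unitary 3-design.

*Proof.* Let $T$ commute with $U^{\otimes t}$ for all $U\in H$. Expand $T$ in the tensors $P_1\otimes\dots\otimes P_t$ with $P_j\in\mathcal Q$. If $P_1\cdots P_t$ is not a scalar, it anticommutes with some $R\in\mathcal Q$, and conjugation by $R^{\otimes t}$ shows that the coefficient vanishes. Hence
$$T=\sum c(P_1,\dots,P_{t-1})\;P_1\otimes\dots\otimes P_{t-1}\otimes(P_1\cdots P_{t-1})^{-1}.$$
These tensors are unchanged when any $P_j$ changes sign. So $H$ permutes them, and $c$ is constant on orbits.

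For $t=2$, identity (4) gives $T\in\operatorname{span}(I,S)$.

For $t=3$, define the sign $\varepsilon(P,Q)$ by $PQ=\varepsilon(P,Q)\,QP$. After subtracting a combination of the functions $1$ and $\varepsilon$, the function $c$ vanishes on pairs of distinct non-identity elements. By transitivity, what remains is a combination of the indicators of $P=I$, of $Q=I$, of $P=Q$ and of $P=Q=I$. By (4), these six functions correspond respectively to
$$N^2S_{23}S_{13},\quad N^2S_{13}S_{23},\quad NS_{23},\quad NS_{13},\quad NS_{12},\quad I,$$
where $S_{jk}$ swaps factors $j$ and $k$. In both cases (∗) applies. ∎

The full Clifford group satisfies the hypotheses, by two standard facts. It induces all of $\mathrm{Sp}(2m,2)$ on Pauli operators, and that group is transitive on ordered independent pairs with a given symplectic product (Witt's theorem). This recovers the theorem of Webb [15] and Zhu [7] that the Clifford group is a 3-design.

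## 5. An extension

The sampling rule (5) works even when the products do not form a group.

**Proposition 5.** Let $N$ be any prime power, and index coordinates by $\mathbb F_N$. Let $V_\infty=I$ and $V_z$ ($z\in\mathbb F_N$) be unitary matrices whose columns form $N+1$ mutually unbiased bases. Choose, independently and uniformly,

- an index $z\in\mathbb F_N\cup\{\infty\}$;
- one of the $N^2$ columns $f$ of the matrices $\sqrt N\,V_w$, $w\neq\infty$;
- an affine permutation $A$ of $\mathbb F_N$.

Then $V_zD_fA$ is a unitary 2-design.

*Proof.* The entries of $f$ have modulus $1$, so $D_f$ is unitary. A complete set of mutually unbiased bases is a projective 2-design [17], which means that
$$\sum_{z\in\mathbb F_N\cup\{\infty\}}V_z^{\otimes2}\,\Delta\,(V_z^\dagger)^{\otimes2}=I+S.\tag{6}$$
Removing the term $z=\infty$ shows that $\mathbb E_f\,f(x)f(y)\overline{f(u)f(v)}$ is the $(x,y;u,v)$ entry of $I+S-\Delta$. This entry is $1$ if $(u,v)$ is $(x,y)$ or $(y,x)$, and $0$ otherwise.

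Now twirl any $X$. Averaging over $A$ makes its entries invariant under affine maps. Averaging over $f$ then deletes exactly the entries excluded in Step 1, leaving $\alpha I+\beta S+\gamma\Delta$ as in Step 2. By (6), averaging over $z$ replaces $\Delta$ by $(I+S)/(N+1)$. Apply (∗). ∎

Every $\mathbb Z_4$-Kerdock code in the general sense of [4] supplies such a set of bases. So each of these codes, and not only the classical one, determines a unitary 2-design with $N^5-N^3$ equally weighted terms.

## References

1. T. Can, N. Rengaswamy, R. Calderbank, H. D. Pfister, *Kerdock codes determine unitary 2-designs*, IEEE Trans. Inform. Theory 66 (2020).
2. H. F. Chau, *Unconditionally secure key distribution in higher dimensions by depolarization*, IEEE Trans. Inform. Theory 51 (2005).
3. R. Cleve, D. Leung, L. Liu, C. Wang, *Near-linear constructions of exact unitary 2-designs*, Quantum Inf. Comput. 16 (2016); arXiv:1501.04592.
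4. A. R. Calderbank, P. J. Cameron, W. M. Kantor, J. J. Seidel, *$\mathbb Z_4$-Kerdock codes, orthogonal spreads, and extremal Euclidean line-sets*, Proc. London Math. Soc. 75 (1997).
5. H. Zhu, *Mutually unbiased bases as minimal Clifford covariant 2-designs*, Phys. Rev. A 91, 060301 (2015); arXiv:1505.01123.
6. D. Gross, K. Audenaert, J. Eisert, *Evenly distributed unitaries: on the structure of unitary designs*, J. Math. Phys. 48, 052104 (2007); arXiv:quant-ph/0611002.
7. H. Zhu, *Multiqubit Clifford groups are unitary 3-designs*, Phys. Rev. A 96, 062336 (2017); arXiv:1510.02619.
8. Z. Du, S. Cheng, H. Ye, J. Chen, X. Yuan, X. Ma, *Complexity-driven transitions in quantum observation*, arXiv:2606.09765.
9. D. P. DiVincenzo, D. W. Leung, B. M. Terhal, *Quantum data hiding*, IEEE Trans. Inform. Theory 48 (2002).
10. G. Nebe, E. M. Rains, N. J. A. Sloane, *The invariants of the Clifford groups*, Des. Codes Cryptogr. 24 (2001); arXiv:math/0001038.
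11. Á. Kaposi, Z. Kolarovszki, A. Solymos, Z. Zimborás, *Generalized group designs: constructing novel unitary 2-, 3- and 4-designs*, arXiv:2405.00919.
12. J. T. Iosue, T. C. Mooney, A. Ehrenberg, A. V. Gorshkov, *Projective toric designs, quantum state designs, and mutually unbiased bases*, arXiv:2311.13479.
13. A. Weil, *Sur certains groupes d'opérateurs unitaires*, Acta Math. 111 (1964).
14. A. R. Hammons, P. V. Kumar, A. R. Calderbank, N. J. A. Sloane, P. Solé, *The $\mathbb Z_4$-linearity of Kerdock, Preparata, Goethals, and related codes*, IEEE Trans. Inform. Theory 40 (1994).
15. Z. Webb, *The Clifford group forms a unitary 3-design*, Quantum Inf. Comput. 16 (2016); arXiv:1510.02769.
16. L. Bittel, J. Eisert, L. Leone, A. A. Mele, S. F. E. Oliviero, *A complete theory of the Clifford commutant*, arXiv:2504.12263.
17. A. Klappenecker, M. Rötteler, *Mutually unbiased bases are complex projective 2-designs*, Proc. IEEE Int. Symp. Inform. Theory (2005).
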